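# Sign and size of multi-gluon corrections in the determination of the gluon distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive bounds on multi-gluon corrections to $dF_2/d\ln Q^2$ that require no model of the target. We use leading-logarithmic high-energy evolution at $N_c=3$, to all orders in the nonlinearity and in $1/Q^2$. The nonlinear correction is negative at every $x$ and $Q^2$. Its power-suppressed part is bounded by $1/Q$ times the largest value of $F^D\bar k$ reached in the evolution, where $F^D$ is the quasi-elastic structure function and $\bar k$ is a semihard scale defined by eikonal operators. This part obeys exact sum rules, which force it to change sign and fix its area in $\ln Q^2$.

---

Predictions for hadron colliders rely on a gluon distribution which, at small $x$, is inferred largely from scaling violations of $F_2$ at a few GeV$^2$. In this region the exchange of more than two gluons can matter. Writing

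$$
\frac{dF_2}{d\ln Q^2}=\left(\frac{dF_2}{d\ln Q^2}\right)_{\rm LP}[1+\Delta], \tag{1}
$$

where LP denotes the leading power, one would like to know how large $\Delta$ can be.

Hautmann [1] estimated $\Delta$ numerically, using a model of the eikonal matrix elements tuned to data. He found a negative correction, below 20% for $Q^2>1$ GeV$^2$ and $x\gtrsim10^{-4}$, which falls roughly like $1/Q$ between 1 and 10 GeV$^2$. He asked whether an $x$-dependent semihard scale lies behind this behavior, and noted that both the model and the summation of powers needed a firmer basis.

Twist expansions of saturation models are studied in [2–4]. The closest work based on QCD evolution is by Motyka and Sadzikowski [5]. They treat the Balitsky–Kovchegov equation to first order in the nonlinearity, at large $N_c$, for a uniform target with a Gaussian input. Numerically they find a large negative correction at twist two and a small positive one at twist four.

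In this note we remove the model of the target, the large-$N_c$ limit, and the truncations in nonlinearity and twist. Impact-parameter dependence, color correlations and odderon exchange are arbitrary. Under convergence conditions stated below we prove four results.

(i) The nonlinear term of the evolution lowers $dF_2/d\ln Q^2$ at all $Q^2$ and all $x$ below the starting point $x_0$.

(ii) The sum $R_2$ of all the power corrections that it generates satisfies

$$
|R_2(x,Q^2)|\le\frac1Q\,\sup_{x\le x'\le x_0}F^D(x')\,\bar k(x'), \tag{2}
$$

with $F^D$ and $\bar k$ defined in Eq. (12). Power corrections from the input obey a similar bound, which decreases as $x\to0$.

(iii) The power correction cannot be negative at all $Q^2$.

(iv) Each sufficiently high $x$-moment of $R_2$ is bounded on both sides by explicit multiples of the same moment of $F^D$, and its integral over $\ln Q^2$ equals that moment. The corresponding moments of the correction to $F_L$ are positive.

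We first set up the Mellin representation and establish two positivity properties of the nonlinear term. From these we obtain the sign. We then subtract the leading power and bound the remainder, first at fixed $x$ and then in moment space.

Let $V({\bf z})\in SU(3)$ be the eikonal line at transverse position ${\bf z}$, and define

$$
N_{12}=N({\bf z}_1,{\bf z}_2)=\tfrac13{\rm Tr}\{1-V^\dagger({\bf z}_1)V({\bf z}_2)\},\qquad N_{21}=N_{12}^* .
$$

The target is described by a probability average $\langle\cdots\rangle$ over $V$, which depends on $Y=\ln(x_0/x)$. At leading logarithmic order, with fixed $\bar\alpha=\alpha_sN_c/\pi$, one has [6]

$$
\partial_Y\langle N_{12}\rangle=\frac{\bar\alpha}{2\pi}\int d^2{\bf z}_3\,\frac{z_{12}^2}{z_{13}^2z_{32}^2}\,\langle N_{13}+N_{32}-N_{12}-N_{13}N_{32}\rangle . \tag{3}
$$

We do not factorize the last term. With $f_{\bf w}(\boldsymbol\rho)=N({\bf w}+\boldsymbol\rho,{\bf w})/\rho^2$, define

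$$
\begin{aligned}
g(z)&=\frac1{z^2}\int d^2{\bf b}\,\langle N({\bf b}+{\bf z},{\bf b})\rangle,\qquad
\sigma_D({\bf z})=\int d^2{\bf b}\,\langle|N({\bf b}+{\bf z},{\bf b})|^2\rangle,\\
s(z)&=\frac1{2\pi}\int d^2{\bf w}\,d^2\boldsymbol\rho\;\langle f_{\bf w}(\boldsymbol\rho+{\bf z})f^*_{\bf w}(\boldsymbol\rho)\rangle .
\end{aligned} \tag{4}
$$

Here $g$ and $s$ are averaged over the direction of ${\bf z}$, which makes them real. The function $\sigma_D$ is the cross section for quasi-elastic scattering, in which the dipole remains a color singlet and the target may break up.

We use Mellin transforms $\tilde g(u)=\int_0^\infty (dz^2/z^2)(z^2/4)^ug(z)$. Integrating Eq. (3) over impact parameter gives

$$
\partial_Y\tilde g=\bar\alpha\,[\chi\tilde g-\tilde s], \tag{5}
$$

where $\chi$ is the BFKL eigenvalue,

$$
\chi(u)=2\psi(1)-\psi(u)-\psi(1-u)=\sum_{n\ge0}\left[\frac1{n+u}+\frac1{n+1-u}-\frac2{n+1}\right]. \tag{6}
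$$

We assume that

$$
\tilde g(1/2),\qquad \tilde s(1/2),\qquad {\cal E}=\int d^2{\bf z}\,\frac{\sigma_D({\bf z})}{z^5} \tag{7}
$$

converge and are bounded on finite intervals of $Y$. The first two conditions say that Eq. (5) makes sense on ${\rm Re}\,u=1/2$. The third holds if $\sigma_D=O(z^{3+\epsilon})$ at small $z$. Double scattering gives $z^4$ up to logarithms.

The observables are $O_2=dF_2/d\ln Q^2$, $O_T=dF_T/d\ln Q^2$ and $O_L=F_L$, with $F_2=F_T+F_L$. For massless quarks the lowest-order impact factors (Ref. [1], and Eqs. (28), (29) of [3]) give

$$
O_i=A\int_{1/2-i\infty}^{1/2+i\infty}\frac{du}{2\pi i}\,Q^{2u}P_i(u)\,C(u)\,\tilde g(u),\qquad
C(u)=\frac{3\pi}{16}\frac{\Gamma(2-u)^2\,\Gamma(1-u)\,\Gamma(1+u)}{\Gamma(5/2-u)\,\Gamma(3/2+u)}, \tag{8}
$$

where $A=2\sum_fe_f^2/\pi^3$ and

$$
P_T=(1+u)(2-u),\qquad P_L=2(1-u),\qquad P_2=P_T+uP_L=2+3u-3u^2 .
$$

Note that $P_i(0)C(0)=1$. A constant $g=\pi^2\alpha_s\,xG/6$ thus gives the usual relation $O_2=(\alpha_s/3\pi)\sum_fe_f^2\,xG$ to the gluon distribution $G$.

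By Eq. (5), $O_i=O_i^{\rm lin}+\delta O_i$. The first term is the linear evolution of the input at $x_0$. The second is

$$
\delta O_i=-\bar\alpha A\int_0^YdY'\int\frac{du}{2\pi i}\,Q^{2u}\,e^{\bar\alpha(Y-Y')\chi(u)}\,P_i(u)\,C(u)\,\tilde s(Y',u). \tag{9}
$$

Since $s$ is evaluated in the fully evolved state, Eq. (9) contains all orders in the nonlinearity.

We now show that $s$ is nonnegative both in coordinate space and in momentum space. The eigenvalues of any $U\in SU(3)$ can be written as $e^{i(\phi_1-\phi_2)}$, $e^{i(\phi_2-\phi_3)}$, $e^{i(\phi_3-\phi_1)}$. Therefore

$$
3+2\,{\rm Re\,Tr}\,U=|e^{i\phi_1}+e^{i\phi_2}+e^{i\phi_3}|^2\ge0 .
$$

Applied to $U=e^{\pm2\pi i/3}V^\dagger({\bf z}_1)V({\bf z}_2)$, this gives $\sqrt3\,|{\rm Im}\,N|\le{\rm Re}\,N$. The same constraint was used in [7] to limit the odderon. It says that $|\arg N|\le\pi/6$, so that ${\rm Re}(N_{13}N_{32})\ge0$ in every field configuration. Hence

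$$
s(z)\ge0 . \tag{10}
$$

Next, Eq. (4) expresses $s$ as an autocorrelation. Its value at the origin is finite, by Eq. (7) and $|N|^2\le2\,{\rm Re}\,N$. Plancherel's theorem gives

$$
s(z)=\int d\Sigma(k)\,J_0(kz),\qquad
d\Sigma=\frac{d^2{\bf k}}{(2\pi)^3}\int d^2{\bf w}\,\Big\langle\Big|\int d^2\boldsymbol\rho\,e^{-i{\bf k}\cdot\boldsymbol\rho}f_{\bf w}(\boldsymbol\rho)\Big|^2\Big\rangle\ge0 . \tag{11}
$$

This extends to a general ensemble the known momentum-space form of the mean-field nonlinearity [8]. For other uses of positivity in the dipole picture see [9].

The quantities in Eq. (2) are

$$
F^D=A\int d\Sigma=\frac A{2\pi}\int d^2{\bf z}\,\frac{\sigma_D({\bf z})}{z^4},\qquad
\bar k=\frac{\int k\,d\Sigma}{\int d\Sigma}. \tag{12}
$$

Here $F^D$ is the large-$Q^2$ limit of $F_2$ with the dipole cross section $2z^2g$ replaced by $\sigma_D$. It is therefore the structure function for quasi-elastic $q\bar q$ production (compare [10]).

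Set $\Sigma(u)=\int k^{-2u}d\Sigma$. Integrate the identity $\int_0^\infty d\zeta\,e^{-p\zeta}J_0(2k\sqrt\zeta)=e^{-k^2/p}/p$ against $d\Sigma$, and then against $p^{-u}dp$. The result is $\Gamma(1-u)\tilde s(u)=\Gamma(u)\Sigma(u)$ for $0<{\rm Re}\,u\le1/2$. Equivalently,

$$
C\tilde s=\frac{B\,\Sigma}{u},\qquad
B(u)=\frac{3\pi}{16}\frac{\Gamma(2-u)^2\,\Gamma(1+u)^2}{\Gamma(5/2-u)\,\Gamma(3/2+u)} . \tag{13}
$$

We turn to the sign of Eq. (9). We say that a function is of *positive type* on a vertical strip if it equals $\int\tau^{-u}d\mu(\tau)$ there, with $\mu$ a nonnegative measure on $\tau>0$. If such a function is integrable along the contour, its inverse Mellin transform is nonnegative. Sums and products preserve the property. So do analytic pointwise limits, by Lévy's continuity theorem.

By Euler's integrals, the functions

$$
\frac1{c\pm u},\qquad \Gamma(c\pm u),\qquad \frac{\Gamma(c\pm u)}{\Gamma(c+1/2\pm u)}
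$$

are of positive type for ${\rm Re}(c\pm u)>0$. It follows that $(2-u)B$ and $P_TB$ are of positive type for $-1<{\rm Re}\,u<2$, and so is $P_LC$. The same holds for $\tilde s$ and $\Sigma$ where they converge, by Eqs. (10) and (11). It also holds for $e^{y\chi}$ with $y\ge0$ and $0<{\rm Re}\,u<1$: truncate the sum in Eq. (6), expand the exponential of the pole terms, and take the limit.

This proves $\delta O_L\le0$ and, through Eq. (13), $\delta O_T\le0$. For $O_2$ neither kernel, $P_2C$ or $P_2B/u$, is of positive type, because each has a real zero inside its strip. We use both properties of $s$ together, by writing

$$
P_2\,C\tilde s=(2+u)(1-u)\,C\tilde s+2(2-u)\,B\,\Sigma . \tag{14}
$$

The second term is of positive type. In the first term,

$$
(1-u)C=\frac{3\pi}{16}\frac{\Gamma(2-u)^2}{\Gamma(5/2-u)}\,E(u),\qquad
E(u)=\frac{\Gamma(2-u)\Gamma(1+u)}{\Gamma(3/2+u)},
$$

so it is enough to treat $(2+u)E$. The inverse transform of $E$ is a positive multiple of

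$$
\tau^2\,{}_1F_1(3;7/2;-\tau)=\tau^2e^{-\tau}\sum_{n\ge0}h_n\tau^n,\qquad h_n=\frac{(1/2)_n}{(7/2)_n\,n!}.
$$

Multiplication by $2+u$ acts as $2+\tau\,d/d\tau$. It produces $\tau^2e^{-\tau}$ times

$$
4+\sum_{n\ge1}\frac{(n-2)\,h_{n-1}}{n(n+5/2)}\,\tau^n\;\ge\;4-\frac{2\tau}7+\frac{\tau^3}{693}\;\ge\;4-\frac{4\sqrt{66}}{21}\;>0 .
$$

Both terms in Eq. (14) are therefore of positive type, and the first has a strictly positive kernel. Unless the target does not scatter at all,

$$
\delta O_2(x,Q^2)<0\qquad\text{for all }Q^2>0,\ x<x_0 . \tag{15}
$$

This is result (i).

Before separating the leading power we check that $\bar k$ is finite. Let $\|X\|^2=\int d^2{\bf w}\,\langle|X|^2\rangle$, $D=\sigma_D^{1/2}$ and ${\bf r}=\boldsymbol\rho-\boldsymbol\rho'$. Since $\int d^2{\bf r}\,|e^{i{\bf k}\cdot{\bf r}}-1|^2/r^3=4\pi k$, we have

$$
\Sigma(-1/2)=\frac1{4\pi^2}\int_{\rho\ge\rho'}d^2\boldsymbol\rho\,d^2\boldsymbol\rho'\;\frac{\|f(\boldsymbol\rho)-f(\boldsymbol\rho')\|^2}{r^3}.
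$$

In the region $r\ge\rho'$ we also have $r\ge\rho/2$. Bounding the numerator by $2\|f(\boldsymbol\rho)\|^2+2\|f(\boldsymbol\rho')\|^2$, we find that this region contributes at most $12\pi{\cal E}$ to the integral.

In the region $r<\rho'$ we use the identity $1-UU'=(1-U)+(1-U')-(1-U)(1-U')$. With the Schwarz inequality for the trace, it gives

$$
|N_{13}-N_{23}|\le|N_{12}|+2|N_{12}N_{23}|^{1/2}.
$$

Setting $\theta=(r/\rho')^{3/4}\le1$, we obtain

$$
\rho'^2\|f(\boldsymbol\rho)-f(\boldsymbol\rho')\|\le D({\bf r})+2\sqrt{D({\bf r})D(\boldsymbol\rho')}+\frac{2r}{\rho'}D(\boldsymbol\rho')\le\frac2\theta D({\bf r})+3\theta D(\boldsymbol\rho').
$$

The square of the right side is at most $10\,\theta^{-2}\sigma_D({\bf r})+15\,\theta^2\sigma_D(\boldsymbol\rho')$, and so this region contributes at most $100\pi{\cal E}$. Thus $\Sigma(-1/2)\le28\,{\cal E}/\pi$. It follows that $\Sigma(u)$ is bounded and continuous for $|{\rm Re}\,u|\le1/2$, and analytic inside this strip.

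We can now insert Eq. (13) in Eq. (9) and move the contour to ${\rm Re}\,u=-1/2$. The function $B$ decays exponentially at large $|{\rm Im}\,u|$, and the only singularity crossed is at $u=0$. As in [1,5], its residue defines the leading power. What remains is the sum of all power corrections, defined without reference to an asymptotic series:

$$
R_i=-\bar\alpha A\int_0^YdY'\int_{-1/2-i\infty}^{-1/2+i\infty}\frac{du}{2\pi i}\,Q^{2u}\,e^{\bar\alpha(Y-Y')\chi(u)}\,\frac{P_i(u)B(u)}u\,\Sigma(Y',u). \tag{16}
$$

On the line $u=-1/2+i\nu$ we have $|Q^{2u}|=1/Q$. Positivity of $d\Sigma$ gives $A|\Sigma(u)|\le F^D\bar k$. Moreover, on this line the evolution is a damping. By the reflection formula for $\psi$,

$$
{\rm Re}\,\chi=2\psi(1)-2\,{\rm Re}\,\psi(3/2+i\nu)\le-\beta,\qquad \beta=4-4\ln2=1.227\ldots \tag{17}
$$

It remains to estimate

$$
I=\int_{-\infty}^{\infty}\frac{d\nu}{2\pi}\left|\frac{P_2B}u\right|
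=\frac{3\pi}{16}\int_0^\infty d\nu\,\Big(\frac94+\nu^2\Big)\sqrt{\frac{1/4+\nu^2}{1+\nu^2}}\;\frac{|P_2|}{\sqrt{4+\nu^2}}\;\frac{\sinh\pi\nu}{\nu\cosh^2\pi\nu}.
$$

We have $|P_2|^2=9\nu^4+\frac{69}2\nu^2+\frac1{16}\le(4+\nu^2)(3\nu+\frac18)^2$. The first square root is at most $\frac12+\frac\nu3$, as one sees by squaring and using $\nu+\nu^3\ge2\nu^2$. With $j_n=\int_0^\infty d\nu\,\nu^n\sinh\pi\nu/\cosh^2\pi\nu$, this gives

$$
I\le\frac{3\pi}{16}\left[\frac9{64}j_{-1}+\frac{111}{32}j_0+\frac{37}{16}j_1+\frac{37}{24}j_2+j_3\right].
$$

From $\tanh t\le t$ we get $j_{-1}\le\pi/2$. Integration by parts gives $j_0=1/\pi$, $j_1=1/(2\pi)$, $j_2=4{\cal C}/\pi^3$ and $j_3=3/(8\pi)$, where ${\cal C}=0.9159\ldots$ is Catalan's constant. The bracket is therefore at most

$$
\frac{9\pi}{128}+\frac5\pi+\frac{37\,{\cal C}}{6\pi^3}=1.994\ldots<2 ,
$$

and $I<3\pi/8$. We conclude that, for all $x<x_0$ and all $Q$,

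$$
|R_2(x,Q^2)|\le\frac{3\pi}{8Q}\;\bar\alpha\int_0^YdY'\,e^{-\beta\bar\alpha(Y-Y')}\,F^D(Y')\,\bar k(Y'). \tag{18}
$$

Since $3\pi/8=1.178\ldots<\beta$, Eq. (2) follows. The bound is an envelope, and the asymptotic fall-off can be faster. If $\Sigma(-p)$ is bounded on $[0,Y]$ for some $1/2<p<1$, a further shift of the contour gives $R_2=O(Q^{-2p})$.

The input is treated in the same way, with $\Sigma_0(u)=\Gamma(1-u)\tilde g(0,u)/\Gamma(u)$ in place of $\Sigma$. Suppose that $\Sigma_0$ continues analytically to $|{\rm Re}\,u|\le1/2$, except possibly at $u=0$, and is bounded away from that point. This allows for logarithms in the leading power. Let $M_0$ be the supremum of $A|\Sigma_0|$ on ${\rm Re}\,u=-1/2$. Then the power-suppressed part of $O_2^{\rm lin}$ obeys

$$
|R_2^{\rm lin}|\le\frac{3\pi M_0}{8Q}\left(\frac x{x_0}\right)^{\beta\bar\alpha}. \tag{19}
$$

For example, the Gaussian form $\langle N\rangle=1-e^{-z^2\mu_s^2({\bf b})/4}$ of [1], with $\mu_s$ independent of $z$, has $M_0=(A\sqrt\pi/12)\int d^2{\bf b}\,\mu_s^3$.

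Since $\Delta=(R_2+R_2^{\rm lin})/O_2^{\rm LP}$, Eqs. (18) and (19) bound the complete power correction in Eq. (1). This is result (ii). Within the present framework it answers the question raised in [1]: the correction is controlled by the $x$-dependent scale $\bar k$.

To illustrate the size, let us evaluate Eq. (12) for the Gaussian form on a uniform disk of area $S$, neglecting fluctuations and edge effects. This form does not solve Eq. (3), so the number is only indicative. One finds $d\Sigma=(S/8)\,E_1^2(k^2/\mu_s^2)\,dk^2$, with $E_1$ the exponential integral. In units of the leading-power slope $AS\mu_s^2/4$,

$$
\frac{F^D\bar k}{Q}=\frac{\sqrt\pi}3\left[2\ln(1+\sqrt2)-\sqrt2\right]\frac{\mu_s}Q\simeq0.21\,\frac{\mu_s}Q .
$$

For $\mu_s\simeq1$ GeV this is similar, in size and fall-off, to the correction computed in [1].

Consider next the sign of the power correction. The polynomial $P_2$ vanishes at $u=-a$, where $a=(\sqrt{33}-3)/6=0.457\ldots$ The contour in Eq. (16) can be placed anywhere in $-1/2\le{\rm Re}\,u<0$, hence on either side of this zero. The Mellin transform of $R_2$ therefore converges absolutely at $u=-a$, and vanishes there:

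$$
\int_0^\infty\frac{dQ^2}{Q^2}\;Q^{2a}\,R_2(x,Q^2)=0,\qquad 2a=\sqrt{11/3}-1 . \tag{20}
$$

The same holds for $R_2^{\rm lin}$, and so for the sum. A nonzero power correction must take both signs at each $x$, which is result (iii). A negative correction over a window of $Q^2$, as in [1], is allowed, but it must be compensated elsewhere. In the Gaussian model the twist-four logarithm of $F_L$ [2] indeed makes $\Delta$ positive at large $Q^2$.

We now pass to the moments $\hat O=\int_0^\infty dY\,e^{-\omega Y}O$, for which $\bar k$ drops out of the bounds. Take $\omega>4\bar\alpha\ln2$ real and such that $\hat\Sigma(\pm1/2)$ converge. Let $\gamma\in(0,1/2)$ be the gluon anomalous dimension, given by $\bar\alpha\chi(\gamma)=\omega$, and define

$$
W(u)=\frac{u-\gamma}{u\,[\omega-\bar\alpha\chi(u)]},\qquad W(0)=\frac\gamma{\bar\alpha}. \tag{21}
$$

We claim that $W$ is of positive type for $|{\rm Re}\,u|\le1/2$. The proof uses interlacing of zeros and poles, as in the Wiener–Hopf theory of Lévy processes [11].

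Let $\chi_J$ be the sum (6) truncated at $n=J$. In terms of $v=u(1-u)$ its pole terms are $(2n+1)/[v+n(n+1)]$. Thus $\omega-\bar\alpha\chi_J$ is a rational function of $v$ which increases between poles and tends to a constant $c_J>0$ at infinity. It has $J+1$ simple zeros $v_n=\gamma_n(1-\gamma_n)$, with

$$
0<\gamma_0<1/2,\qquad -n<\gamma_n<-n+1\quad(n\ge1).
$$

For large $J$ we have $\gamma_1<-1/2$, because $\chi(-1/2)=-\beta<0$. The product over zeros and poles gives

$$
\frac{u-\gamma_0}{u\,[\omega-\bar\alpha\chi_J]}=\frac1{c_J}\left[1+\frac{\gamma_0}{1-\gamma_0-u}\right]\prod_{n=1}^J\left[1+\frac{v_n+n(n+1)}{(u-\gamma_n)(1-\gamma_n-u)}\right].
$$

Every factor is of positive type in the strip. Letting $J\to\infty$ proves the claim.

Therefore $M=\bar\alpha A\,P_TB\,W\hat\Sigma$ is of positive type, and $M(0)=\gamma\hat F^D$. In other words,

$$
M(u)=\gamma\hat F^D\int\frac{dq^2}{q^2}\,m(q^2)\,q^{-2u},\qquad m\ge0,\qquad\int\frac{dq^2}{q^2}\,m(q^2)=1 . \tag{22}
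$$

The moment of Eq. (9) is

$$
\delta\hat O_i=\int_{1/2-i\infty}^{1/2+i\infty}\frac{du}{2\pi i}\,Q^{2u}\,\frac{P_i(u)\,M(u)}{P_T(u)\,(\gamma-u)},
$$

and $\hat R_i$ is the same integral along ${\rm Re}\,u=-1/2$. The two differ by the pole term $-Q^{2\gamma}M(\gamma)P_i(\gamma)/P_T(\gamma)$. This term has the form required by leading-twist factorization [12], and amounts to lowering the normalization of the gluon distribution. A parton fit absorbs it.

For the part that a fit cannot absorb we obtain

$$
\hat R_i(Q^2)=\gamma\hat F^D\int\frac{dq^2}{q^2}\,m(q^2)\,\kappa_i(Q^2/q^2), \tag{23}
$$

where $\kappa_i$ is the inverse transform of $P_i/[P_T(\gamma-u)]$. Its poles are at $u=-1,\gamma,2$, and their residues give

$$
\kappa_i(\tau)=\begin{cases}\dfrac{P_i(\gamma)}{P_T(\gamma)}\,\tau^\gamma-\dfrac{P_i(2)}{3(2-\gamma)}\,\tau^2,&\tau<1,\\[3mm]\dfrac{P_i(-1)}{3(1+\gamma)}\,\dfrac1\tau,&\tau>1.\end{cases} \tag{24}
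$$

All dependence on the target resides in $\hat F^D$ and in one probability density $m$, common to the three observables.

The values needed are $P_T(-1)=P_T(2)=0$, $P_L(-1)=4$, $P_L(2)=-2$ and $P_2(-1)=P_2(2)=-4$. Each kernel is monotonic on either side of $\tau=1$ and vanishes at $0$ and $\infty$. Taking the limits $\tau\to1^\pm$, we find for all $Q^2$

$$
-\frac{4\gamma}{3(1+\gamma)}\,\hat F^D\;\le\;\hat R_2\;\le\;\frac{\gamma\,(5+9\gamma)}{3(1+\gamma)}\,\hat F^D, \tag{25}
$$

$$
0\le\hat R_T\le\gamma\hat F^D,\qquad 0<\hat R_L\le\frac{4\gamma}{3(1+\gamma)}\,\hat F^D . \tag{26}
$$

Also $\int\kappa_i\,d\tau/\tau=1/\gamma$, because $P_i(0)=2$ in all three cases. Hence

$$
\int_0^\infty\frac{dQ^2}{Q^2}\,\hat R_i(Q^2)=\hat F^D,\qquad i=2,T,L. \tag{27}
$$

Equations (25)–(27) are result (iv).

These relations can be read as follows. The gluon-driven term of $\hat F_2$ is proportional to $Q^{2\gamma}$, so its slope is $\gamma$ times the term itself. When this term is positive, Eq. (25) places the relative correction to the slope between $-4\varepsilon/3$ and $19\varepsilon/9$. Here $\varepsilon$ is the ratio of $\hat F^D$ to the gluon-driven term.

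Equation (27) shows that the correction vanishes identically only if quasi-elastic scattering does. It is an all-order counterpart of the link between absorption and diffraction, used at two-pomeron order in [13]. Likewise, Eq. (22) gives

$$
\left(\frac{d}{d\ln Q^2}-\gamma\right)\delta\hat O_T=-\gamma\hat F^D\,m(Q^2)\le0 ,
$$

which extends the sign of the recombination term of [14] to all twists.

Finally, the positive sign of $\hat R_L$ proves, for moments and to all orders, the pattern seen numerically at twist four in [5]. It is opposite to the twist-four sign in the Gaussian model [2], and it is the sign preferred by fits to HERA data [15].

To summarize, positivity determines much of what has so far been estimated with models. Nonlinear evolution always lowers $dF_2/d\ln Q^2$, and the leading-power part of this effect is absorbed in the gluon distribution. The rest is bounded by Eq. (18) at fixed $x$ and by Eq. (25) in moment space, and it obeys the sum rules (20) and (27).

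These statements have definite limits. They concern leading-logarithmic evolution at fixed coupling, with lowest-order impact factors and massless quarks. Running coupling and quark masses break the scale invariance that we have used. The convergence conditions (7) are assumed, not derived from the evolution. The running-scale model of [1] is not a solution of Eq. (3), so our bounds do not test its numerical curves. Also, $F^D$ includes target break-up, so elastic data alone give only a lower limit on it.

Within these limits, the uncertainty from nonlinear power corrections is reduced to two matrix elements of eikonal lines, $F^D$ and $\bar k$. Properties (10) and (11) do not refer to the probe. The method should therefore carry over to other observables that are linear in the dipole amplitude, such as forward Drell–Yan production.

**References**

[1] F. Hautmann, *Power-like corrections and the determination of the gluon distribution*, Phys. Lett. B 643 (2006) 171.

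[2] J. Bartels, K. Golec-Biernat and K. Peters, Eur. Phys. J. C 17 (2000) 121.

[3] J. Bartels, K. Golec-Biernat and L. Motyka, Phys. Rev. D 81 (2010) 054017, arXiv:0911.1935.

[4] G. R. Boroun and Y. B. Bandeira, arXiv:2612.15925.

[5] L. Motyka and M. Sadzikowski, arXiv:2306.02118; see also arXiv:1411.7774.

[6] I. Balitsky, Nucl. Phys. B 463 (1996) 99; E. Iancu, A. Leonidov and L. McLerran, Nucl. Phys. A 692 (2001) 583; H. Weigert, Nucl. Phys. A 703 (2002) 823.

[7] T. Lappi, A. Ramnath, K. Rummukainen and H. Weigert, arXiv:1606.00551.

[8] Yu. V. Kovchegov, Phys. Rev. D 61 (2000) 074018; C. Marquet and G. Soyez, hep-ph/0504080.

[9] C. Ewerz, A. von Manteuffel and O. Nachtmann, arXiv:0708.3455; B. G. Giraud and R. Peschanski, Phys. Lett. B 760 (2016) 26.

[10] Yu. V. Kovchegov and L. McLerran, hep-ph/9903246.

[11] A. Kuznetsov, Ann. Appl. Probab. 20 (2010) 1801.

[12] S. Catani and F. Hautmann, Nucl. Phys. B 427 (1994) 475.

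[13] A. D. Martin, M. G. Ryskin and G. Watt, hep-ph/0406225.

[14] L. V. Gribov, E. M. Levin and M. G. Ryskin, Phys. Rep. 100 (1983) 1; A. H. Mueller and J. Qiu, Nucl. Phys. B 268 (1986) 427.

[15] I. Abt et al., Phys. Rev. D 94 (2016) 034032, arXiv:1604.02299.
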